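\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\g}{\mathrm g}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\II}{\mathrm I\!\mathrm I}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sectional curvature and extremality]{Sectional curvature and\\ extremality for scalar curvature}
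\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C21, 53C23, 53C24, 53C27}

\begin{document}

\begin{abstract}
Bettiol and Goodman proved that a closed simply-connected $4$-manifold with nonnegative sectional curvature is area-extremal, provided its Finsler--Thorpe function does not change sign. We show that this proviso cannot be removed. In every dimension $n\geq4$, the sphere carries a metric of positive sectional curvature that admits a strictly larger metric with strictly larger scalar curvature. We also prove their theorem under a weaker hypothesis, which involves only the Ricci tensor and half of the Weyl tensor. This gives open sets of area-rigid metrics on the connected sums of two and of three copies of $\C P^2$.
\end{abstract}

\maketitle

\section{Introduction}

Scaling up a metric of positive scalar curvature lowers its scalar curvature. Gromov \cite[Sec.~4]{Gr} asked for criteria under which no other way of enlarging a metric can raise it. A metric $\g_0$ on a closed manifold is \emph{area-extremal} if every metric $\g_1$ with
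\begin{equation}\label{eq:comp}
\wedge^2\g_1\succeq\wedge^2\g_0\quad\text{and}\quad\scal(\g_1)\geq\scal(\g_0)
\end{equation}
has $\scal(\g_1)=\scal(\g_0)$. It is \emph{area-rigid} if the only such metric is $\g_0$. Testing only metrics $\g_1\succeq\g_0$ gives the weaker notion of \emph{length-extremality}.

Llarull \cite{Ll} proved that round spheres of dimension at least $3$ are area-rigid. Goette and Semmelmann established area-extremality for metrics with curvature operator $R\succeq0$ on manifolds of nonzero Euler characteristic \cite{GS2}, and for K\"ahler metrics with $\Ric\succeq0$ \cite{GS1}. Later work treats boundaries \cite{Lott}, conformal versions \cite{Li,WX}, nonspin competitors for the sphere \cite{WWXZ}, and estimates without a sign condition on $R$ \cite{SW}. The closest result to ours is due to Bettiol and Goodman \cite[Thm.~A]{BG}. By the Finsler--Thorpe trick \cite{Th}, an oriented $4$-manifold has $\sec\geq0$ exactly when $R+\tau\,*\succeq0$ for some function $\tau$. They proved that a closed simply-connected $4$-manifold is area-extremal if $\tau$ can be chosen of one sign, and area-rigid if moreover $\frac{\scal}2\g\succ\Ric\succ0$.

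The natural question is whether $\sec\geq0$ suffices by itself. Non-extremal metrics with $\scal>0$ exist by a construction of Lohkamp \cite{Loh}, as noted in \cite{GS2}. On the other hand, $\Ric\succ0$ already implies an infinitesimal form of length-extremality \cite[Lemma~0.3]{GS2}. In this paper we weaken the hypothesis of Bettiol and Goodman, and we answer the question in the negative.

\subsection{Main results}
On an oriented $4$-manifold, let $R_+=W^++\frac{\scal}{12}$ be the block of $R$ acting on self-dual $2$-vectors, and put $\nu=\max\{0,-\lambda_{\min}(R_+)\}$. Consider the pointwise conditions
\begin{equation}\label{eq:cond}
W^+\preceq\tfrac{\scal}{6}\qquad\text{and}\qquad 2\nu\,\g\preceq\Ric\preceq\big(\tfrac{\scal}{2}-2\nu\big)\g .
\end{equation}
The first says that any two eigenvalues of $R_+$ have nonnegative sum. It is known as half nonnegative isotropic curvature, see \cite{RS}.

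\begin{mainthm}\label{thmA}
A closed oriented Riemannian $4$-manifold with $b_1=0$ that satisfies \eqref{eq:cond} is area-extremal. It is area-rigid if the two bounds on $\Ric$ are strict on a dense set.
\end{mainthm}

This contains \cite[Thm.~A]{BG}. Indeed, orient the manifold so that $R+\tau\,*\succeq0$ with $\tau\leq0$. Then $R_+\succeq0$, so $\nu=0$, and $\sec\geq0$ gives $0\preceq\Ric\preceq\frac{\scal}2\g$. K\"ahler surfaces with $\Ric\succeq0$ also satisfy \eqref{eq:cond}, since their $R_+$ has eigenvalues $0,0,\frac{\scal}4$. Because \eqref{eq:cond} leaves $W^-$ unrestricted, there are further examples.

\begin{maincor}\label{corB}
Each of $\C P^2\#\C P^2$ and $\C P^2\#\C P^2\#\C P^2$ carries a nonempty $C^2$-open set of area-rigid metrics. This set meets every self-dual conformal class of positive Yamabe constant.
\end{maincor}

On the first manifold, the area-rigid metrics found in \cite{BG} are particular Cheeger metrics. On the second, we know of no earlier area-extremal metric.

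Our principal result is that positive sectional curvature does not imply even length-extremality.

\begin{mainthm}\label{thmC}
Let $n\geq4$ and $\varepsilon>0$. There are smooth metrics $\g_0,\g_1$ on $\Sph^n$, with $\g_0$ within $\varepsilon$ of the round metric in the $C^1$-norm, such that everywhere
\[
\sec(\g_0)>0,\qquad \g_0\prec\g_1\prec(1+\varepsilon)\,\g_0,\qquad \scal(\g_1)>\scal(\g_0).
\]
If $n=4$, one can also arrange that the curvature operator of $\g_0$ satisfies $R+\tau\,*\succ0$ for a function $\tau$ with $|\tau|<\varepsilon\,\scal(\g_0)$.
\end{mainthm}

Thus the hypothesis $\tau\leq0$ of \cite{BG} cannot be relaxed to $\tau\leq\varepsilon\,\scal$ for any $\varepsilon>0$. Likewise, the hypothesis $R\succeq0$ of \cite{GS2} cannot be replaced by $\sec>0$. The range $n\geq4$ consists of all dimensions in which $\sec\geq0$ and $R\succeq0$ differ. For $n=4$, any metric with $R\succ0$ may take the place of the round one, see Theorem~\ref{thm:general}. Our construction does not decide whether specific metrics are extremal, such as the positively curved metrics of Brendle and Hung \cite{BH} on $\Sph^2\times\Sph^2$.

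Finally, Theorem~\ref{thmA} has a version with boundary, which contains \cite[Thm.~D]{BG}. Here the competitors in \eqref{eq:comp} must also satisfy $\g_1|_{\partial M}=\g_0|_{\partial M}$ and the mean curvature inequality $H(\g_1)\geq H(\g_0)$, and area-extremality includes the conclusion $H(\g_1)=H(\g_0)$.

\begin{mainthm}\label{thmD}
A compact oriented Riemannian $4$-manifold with nonempty convex boundary that satisfies \eqref{eq:cond} is area-extremal. It is area-rigid if the two bounds on $\Ric$ are strict on a dense set.
\end{mainthm}

\subsection{Outline of proofs}
For Theorems~\ref{thmA} and \ref{thmD} we use the twisted Dirac operator and the index computations of \cite{BG}. The new ingredient is a sharper bound for the curvature term, proved in Section~\ref{sec:pointwise} and applied in Section~\ref{sec:extremal}.

In Theorem~\ref{thmC}, the metric $\g_0$ is a rapidly oscillating perturbation of the round metric. Up to a small conformal factor, $\g_1$ is the pullback of a larger round metric by a rapidly oscillating diffeomorphism $\psi$. The conformal factor absorbs the oscillations of $\scal(\g_0)$, so only local averages of $\scal(\g_0)\det\dd\psi$ matter. In Section~\ref{sec:relax} we study the least such average, using the methods of relaxation and lamination from the calculus of variations \cite{Da,FM,MS}. Concentrating curvature near subspaces of codimension two, as in Petrunin's polyhedral approximations \cite{Pe}, brings this average arbitrarily close to the borderline value.

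In Section~\ref{sec:non} we go below that value. We use a linearized Kaluza--Klein metric on $\R^2\times\R^2$, together with a map that rotates two discs in the first factor and shears the second. The gain is trilinear in the metric, the rotation and the shear, which recalls \v Sver\'ak's example \cite{Sv}.

\section{Preliminaries}

Manifolds are connected, and metrics and maps are smooth. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the sum of the singular values.

\subsection{Algebraic curvature operators}\label{sub:alg}
We identify symmetric operators on $\wedge^2\R^n$ with quadratic forms in the coordinates $p_{ij}=-p_{ji}$ of $p=\sum_{i<j}p_{ij}\,e_i\wedge e_j$. Each such form splits uniquely as $q=[q]+\Omega_q$, where $[q]$ satisfies the first Bianchi identity and $\Omega_q$ is a $4$-form, that is, a combination of the Pl\"ucker quadrics $p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}$. These vanish on decomposable $2$-vectors. Hence $\scal_{[q]}=2\tr q$, and $q\succ0$ implies $\sec_{[q]}>0$. In that case $[q]$ is said to have strongly positive curvature, see \cite{BM}. For $n=4$, the $4$-forms are the multiples of $*$.

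For decomposable $\omega$, the form $\omega^2:=\langle\omega,\cdot\rangle^2$ satisfies the Bianchi identity and has scalar curvature $2|\omega|^2$. A curvature operator has \emph{positive cosectional curvature} \cite{Pe} if it equals $c|p|^2+\sum_\alpha\omega_\alpha^2$ with $c>0$ and finitely many decomposable $\omega_\alpha$. For $n=4$ this is equivalent to $R\succ0$, see \cite{Pe,LMPS}.

For a symmetric $2$-tensor field $h$ on an open subset of $\R^n$, put
\begin{equation}\label{eq:lin}
\mathcal Lh=\Big[-\tfrac12\sum_{i,j,k,l}\partial_i\partial_kh_{jl}\;p_{ij}\,p_{kl}\Big].
\end{equation}
In any chart, the curvature tensor of a metric $\g$, viewed as a quadratic form on $2$-vectors, is $\mathcal L\g$ plus a smooth function of $\g$ and its first derivatives.

\subsection{Self-duality}
Let $V$ be an oriented Euclidean $4$-space. An oriented orthonormal basis $\{v_i\}$ determines orthonormal bases
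\[
\alpha_i^\pm=\tfrac1{\sqrt2}\big(v_1\wedge v_{i+1}\pm*(v_1\wedge v_{i+1})\big),\qquad i=1,2,3,
\]
of $\wedge^\pm V$, and we orient $\wedge^+V$ by $\{\alpha_i^+\}$. For a curvature operator $R$, let $R_+\colon\wedge^+V\to\wedge^+V$ and $B\colon\wedge^-V\to\wedge^+V$ be its two blocks with values in $\wedge^+V$. Then $\tr R_+=\frac14\scal_R$.

\begin{lemma}\label{lem:B}
We have $\|B\|_1=\|\Ric_R-\frac14\scal_R\|$.
\end{lemma}

\begin{proof}
The block $B$ depends only on the traceless Ricci tensor. If $\{v_i\}$ diagonalizes $\Ric_R$, with eigenvalues $\rho_i$, then $B\alpha_i^-=b_i\alpha_i^+$, where $b_i=\frac12(\rho_1+\rho_{i+1})-\frac14\scal_R$. The numbers $\rho_i-\frac14\scal_R$ are the four sums $\pm b_1\pm b_2\pm b_3$ with an even number of minus signs. The largest of their absolute values is $|b_1|+|b_2|+|b_3|$.
\end{proof}

\subsection{Twisted Dirac operators}\label{sub:dirac}
We use the conventions of \cite{BG}. For orthogonal $x,y\in V$, the $2$-vector $x\wedge y$ acts on spinors as $\frac12xy$. On $S^+(V)$, the space $\wedge^-V$ acts by zero. The elements of any oriented orthonormal basis of $\wedge^+V$ act as $I_i/\sqrt2$, where $I_1,I_2,I_3$ are skew-adjoint and satisfy the quaternion relations.

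Let $f\colon(N,\g_N)\to(M,\g_M)$ be a map of oriented $4$-manifolds that is spin, meaning $f^*w_2(M)=w_2(N)$. The twisted Dirac operator $D$ satisfies
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\tfrac14\scal(\g_N)+\mathcal R(R,L),\qquad \mathcal R(R,L)=-2\sum_i\beta_i\otimes R(L\beta_i),
\end{equation}
on sections of $S^+(TN)\otimes f^*S^+(TM)$. Here $R$ is the curvature operator of $\g_M$, $L=\wedge^2\dd f$, and $\{\beta_i\}$ is an orthonormal basis of $\wedge^2TN$. For closed manifolds, the index of $D$ on this bundle is
\begin{equation}\label{eq:index}
\tfrac14\big(\deg(f)\,(2\chi(M)+3\sigma(M))-\sigma(N)\big),
\end{equation}
where $\sigma$ is the signature. Both formulas are in \cite[Sec.~4]{BG}.

\section{Pointwise inequalities}\label{sec:pointwise}

Let $V',V$ be oriented Euclidean $4$-spaces, and let $R$ be a curvature operator on $V$. Put
\[
s=\tfrac14\scal_R,\qquad d_R=s-\|B\|_1-2\nu .
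\]
By Lemma~\ref{lem:B}, the Ricci bounds in \eqref{eq:cond} say that $d_R\geq0$, and they are both strict exactly when $d_R>0$.

\begin{proposition}\label{prop:pointwise}
Suppose $W^+\preceq\frac16\scal_R$. Let $l\colon V'\to V$ be linear, and suppose $L=\wedge^2l$ has $\|L\|\leq1$. Then, on $S^+(V')\otimes S^+(V)$,
\[
\mathcal R(R,L)+\tfrac14\scal_R\succeq\tfrac12(1-\det l)\,d_R .
\]
Moreover $\det l\leq1$, with equality only if $l$ is an isometry.
\end{proposition}

\begin{proof}
Let $L_\pm\colon\wedge^+V'\to\wedge^\pm V$ be the components of $L|_{\wedge^+V'}$. Only the map $T=R_+L_++BL_-$ contributes to $\mathcal R(R,L)$. Choose oriented orthonormal bases of $\wedge^+V'$ and $\wedge^+V$ in which $T=\diag(t_1,t_2,t_3)$, with $t_i\in\R$. Then $-\mathcal R(R,L)=\sum_it_i\,I_i'\otimes I_i$. The operators $I_i'\otimes I_i$ are commuting self-adjoint involutions with product $1$. So every eigenvalue of $-\mathcal R(R,L)$ is a sum $\pm t_1\pm t_2\pm t_3$ with an even number of minus signs. In particular, it equals $\tr(O^*T)$ for an orientation-preserving isometry $O\colon\wedge^+V'\to\wedge^+V$. We bound this trace for every such $O$.

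Let $J=\det l$. Identify $V'$ and $V$ by means of oriented orthonormal bases in which $l=\diag(\lambda_1,\dots,\lambda_4)$, with all $\lambda_i\geq0$ if $J\geq0$. In the bases $\alpha_i^\pm$, the maps $L_\pm$ are diagonal with entries $\frac12(x_i\pm y_i)$, where $(x_i,y_i)$ runs through
\[
(\lambda_1\lambda_2,\lambda_3\lambda_4),\qquad(\lambda_1\lambda_3,\lambda_2\lambda_4),\qquad(\lambda_1\lambda_4,\lambda_2\lambda_3).
\]
We have $|x_i|,|y_i|\leq1$ and $x_iy_i=J$. Hence $|J|\leq1$, and $J=1$ forces $\lambda_i\lambda_j=1$ for all $i\neq j$, so that $l$ is an isometry. Expanding the four inequalities $(1\pm x_i)(1\pm y_i)\geq0$ gives
\[
\|L_+\|\leq\tfrac12(1+J),\qquad\|L_-\|\leq\tfrac12(1-J).
\]
By hypothesis $R_+$ has at most one negative eigenvalue, so $\|R_+\|_1=s+2\nu$. If $J<0$, it follows that
\[
\tr(O^*R_+L_+)\leq\tfrac12(1+J)(s+2\nu)\leq\tfrac12(1+J)s+(1-J)\nu .
\]

Suppose now that $J=j^2$ with $j\geq0$. If $O$ is the rotation by an angle $\theta$ about a unit vector $u$, then
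\[
\tr(O^*R_+)=s-(1-\cos\theta)\big(s-\langle R_+u,u\rangle\big)\leq s,
\]
because the hypothesis says $R_+\preceq s$. Since $\frac12(x_i+y_i)\geq j$, we also have $0\preceq L_+-j\preceq\frac12(1-j)^2$. Therefore
\[
\tr(O^*R_+L_+)\leq js+\tfrac12(1-j)^2(s+2\nu)\leq\tfrac12(1+J)s+(1-J)\nu .
\]
In both cases, adding $\tr(O^*BL_-)\leq\frac12(1-J)\|B\|_1$ gives $\tr(O^*T)\leq s-\frac12(1-J)d_R$.
\end{proof}

\section{Extremality and rigidity on 4-manifolds}\label{sec:extremal}

\subsection{Closed manifolds}
As in \cite{BG}, competitors may live on other manifolds.

\begin{theorem}\label{thm:closed}
Let $f\colon(N,\g_N)\to(M,\g_M)$ be a spin map of closed oriented $4$-manifolds with $\deg(f)(2\chi(M)+3\sigma(M))>\sigma(N)$. Suppose that $\g_M$ satisfies \eqref{eq:cond}, that $\|\!\wedge^2\dd f\|\leq1$, and that $\scal(\g_N)\geq\scal(\g_M)\circ f$. Then $\scal(\g_N)=\scal(\g_M)\circ f$, and $\dd f(x)$ is an isometry whenever both Ricci bounds in \eqref{eq:cond} are strict at $f(x)$.
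\end{theorem}

\begin{proof}
By \eqref{eq:index}, there is a nonzero section $\xi$ of $S^+(TN)\otimes f^*S^+(TM)$ with $D\xi=0$. By \eqref{eq:lich} and Proposition~\ref{prop:pointwise},
\begin{equation}\label{eq:int}
0\geq\int_N|\nabla\xi|^2+\Big(\tfrac14\big(\scal(\g_N)-\scal(\g_M)\circ f\big)+\tfrac12(1-\det\dd f)\,d_R\circ f\Big)|\xi|^2 .
\end{equation}
All three terms are nonnegative, so they vanish. Thus $\xi$ is parallel and nowhere zero, and both claims follow.
\end{proof}

For $f=\mathrm{id}$, the index \eqref{eq:index} is $1-b_1(M)+b_+(M)$. This proves Theorem~\ref{thmA}, since metrics that agree on a dense set are equal.

\subsection{Examples}
Chang, Gursky and Yang \cite{CGY} proved the following. If a closed $4$-manifold has positive Yamabe constant and $\int\big(\frac1{24}\scal^2-\frac12|\Ric^\circ|^2\big)>0$, where $\Ric^\circ$ is the traceless Ricci tensor, then some conformal metric satisfies $0\prec\Ric\prec\frac{\scal}2\g$.

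\begin{proof}[Proof of Corollary~\ref{corB}]
For $k=2,3$, the connected sum $M$ of $k$ copies of $\C P^2$ carries self-dual metrics of positive scalar curvature, see \cite{LNN}. Take any such metric and reverse the orientation, so that $W^+=0$. The Gauss--Bonnet and signature formulas give
\[
\int_M\tfrac1{24}\scal^2-\tfrac12|\Ric^\circ|^2=4\pi^2\big(2\chi(M)+3\sigma(M)\big)=4\pi^2(4-k)>0 .
\]
So a conformal metric has $0\prec\Ric\prec\frac{\scal}2\g$ and $R_+=\frac{\scal}{12}\succ0$. These strict inequalities persist on a $C^2$-neighborhood, where Theorem~\ref{thmA} applies with $\nu=0$.
\end{proof}

\subsection{Manifolds with boundary}
We quote \cite[Lemma~5.2]{BG} together with the boundary estimate in the proof of \cite[Thm.~5.3]{BG}. Neither involves a hypothesis on the interior curvature. Let $\g_0,\g_1$ be metrics on a compact oriented $4$-manifold $M$ that induce the same metric on $\partial M$. Suppose that $\II_{\partial M}\succeq0$ for $\g_0$, and that
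\begin{equation}\label{eq:top}
\chi(M)+\sigma(M)+b_0(\partial M)+b_2(\partial M)>0 .
\end{equation}
Then, for $\mathrm{id}\colon(M,\g_1)\to(M,\g_0)$, the bundle of Section~\ref{sub:dirac} has a nonzero section $\xi$ with $D\xi=0$ and
\[
\int_M\langle\nabla^*\nabla\xi,\xi\rangle\geq\int_M|\nabla\xi|^2+\tfrac12\int_{\partial M}\big(H(\g_1)-H(\g_0)\big)|\xi|^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thmD}]
Since $\Ric\succeq0$ and $\II_{\partial M}\succeq0$, the Bochner formula with absolute boundary conditions shows that each class in $H^1(M;\R)$ is represented by a parallel $1$-form that vanishes on the normal to $\partial M$. If its restriction to $\partial M$ is exact, the form vanishes at a critical point of a primitive, hence everywhere. So $H^1(M;\R)\to H^1(\partial M;\R)$ is injective. By duality and the sequence of the pair, $b_1(M)\leq b_2(\partial M)$ and $b_3(M)=b_0(\partial M)-1$. As $b_2(M)+\sigma(M)\geq0$, the left side of \eqref{eq:top} is at least $2$.

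We therefore obtain \eqref{eq:int} with the nonnegative boundary integral added, and conclude as before.
\end{proof}

\section{Oscillating curvature}\label{sec:relax}

From now on, fix $n\geq4$ and $\varepsilon>0$, and set $\Lambda=\sqrt{1+\varepsilon}$. In the notation of Section~\ref{sub:alg}, let
\begin{align*}
\mathcal S&=\big\{[q]: q\succ0,\ \|\Omega_q\|<\varepsilon\,\scal_{[q]}\big\},\\
\mathcal Y&=\big\{Y\in\R^{n\times n}:\det Y>0,\ \text{all singular values of $Y$ lie in }(1,\Lambda)\big\}.
\end{align*}
The set $\mathcal S$ is an $\mathsf O(n)$-invariant open convex cone of curvature operators with $\sec>0$. It contains the positive-definite ones, and it is stable under adding $\omega^2$ for decomposable $\omega$. On the open set $\mathcal U=\mathcal S\times\mathcal Y$, define
\[
F(R,Y)=\scal_R\,\det Y>0 .
\]
For a symmetric $2$-tensor field $h$ and a vector field $X$ on $\R^n$, write $\mathcal D(h,X)=(\mathcal Lh,\dd X)$. Let $Q=(0,1)^n$.

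\begin{definition}
A \emph{test pair} at $Z\in\mathcal U$ is a smooth pair $(h,X)$, compactly supported in $Q$, such that $Z+\mathcal D(h,X)$ takes values in $\mathcal U$. Its \emph{energy} is $\int_QF(Z+\mathcal D(h,X))$. We let $\E(Z)$ be the infimum of these energies.
\end{definition}

Clearly $0\leq\E\leq F$. A test pair at $Z$ is also one at all nearby points, so $\E$ is upper semicontinuous.

\subsection{Averaging}
The next two lemmas are standard in the calculus of variations, cf.~\cite{Da,FM}. We give proofs because of the constraint $\mathcal U$. The mean of a periodic function is denoted by $\avg$.

\begin{lemma}\label{lem:avg}
Let $(h,X)$ be smooth and periodic with respect to a lattice in $\R^n$. If $Z+s\,\mathcal D(h,X)(x)\in\mathcal U$ for all $x\in\R^n$ and $s\in[0,1]$, then
\[
\E(Z)\leq\avg\,\E\big(Z+\mathcal D(h,X)\big).
\]
\end{lemma}

\begin{proof}
We first show that any test pair $(h,X)$ at $Z$ satisfies
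\begin{equation}\label{eq:test}
\E(Z)\leq\int_Q\E(Z(x))\,\dd x,\qquad\text{where } Z(x)=Z+\mathcal D(h,X)(x).
\end{equation}
Let $G$ be continuous on $\overline Q$ with $G(x)>\E(Z(x))$. For $x_0\in\overline Q$, choose a test pair $(h',X')$ at $Z(x_0)$ with energy less than $G(x_0)$. On a cube $Q'=x'+\rho Q\subset Q$, add $(\rho^2h',\rho X')((x-x')/\rho)$ to $(h,X)$. This replaces $Z(x)$ by $Z(x)+\mathcal D(h',X')((x-x')/\rho)$. If $Q'$ lies in a small enough neighborhood of $x_0$, the new values are in $\mathcal U$, and the integral of $F$ over $Q'$ is less than $\int_{Q'}G$. By compactness, every cube of a fine subdivision of $Q$ lies in such a neighborhood. Modifying all these cubes gives $\E(Z)\leq\int_QG$. A bounded upper semicontinuous function is a decreasing limit of continuous ones, so \eqref{eq:test} follows.

Now let $(h,X)$ be as in the statement. Take $\eta\in C_c^\infty(Q,[0,1])$ equal to $1$ on a smaller open cube $Q''$, and put $h_k(x)=k^{-2}\eta(x)h(kx)$ and $X_k(x)=k^{-1}\eta(x)X(kx)$. Then
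\[
\mathcal D(h_k,X_k)(x)=\eta(x)\,\mathcal D(h,X)(kx)+O(1/k),
\]
with no error on $Q''$. For large $k$, the values of $Z+\mathcal D(h_k,X_k)$ lie in a compact subset of $\mathcal U$ that does not depend on $\eta$, and $\E$ is bounded on this set. Apply \eqref{eq:test}, let $k\to\infty$, and then let $Q''$ exhaust $Q$.
\end{proof}

Write $a\otimes\xi$ for the matrix $x\mapsto\langle\xi,x\rangle a$.

\begin{lemma}\label{lem:convex}
Let $Z_0,Z_1\in\mathcal U$ satisfy $Z_1-Z_0=\big(c\,(\xi\wedge\zeta)^2,\,a\otimes\xi\big)$, with $c\in\R$, $a,\xi,\zeta\in\R^n$ and $\xi\neq0$. Then the segment from $Z_0$ to $Z_1$ lies in $\mathcal U$, and $\E$ is convex on it.
\end{lemma}

\begin{proof}
The set $\mathcal Y$ is given by $\|Y\|<\Lambda$ and $\|\cof Y\|<\det Y$. The cofactor matrix and the determinant are affine along rank-one lines, so the segment lies in $\mathcal U$.

Let $0<\theta<1$, and let $u\colon\R\to\R$ be smooth and periodic with $-\theta\leq u''\leq1-\theta$. The pair $h=-2c\,u(\langle\xi,x\rangle)\,\zeta\otimes\zeta$, $X=u'(\langle\xi,x\rangle)\,a$ has $\mathcal D(h,X)=u''\,(Z_1-Z_0)$. Apply Lemma~\ref{lem:avg} at $Z_\theta=(1-\theta)Z_0+\theta Z_1$. We can choose $u''$ equal to $1-\theta$ and to $-\theta$ on fractions of the period arbitrarily close to $\theta$ and $1-\theta$, respectively. Hence $\E(Z_\theta)\leq(1-\theta)\E(Z_0)+\theta\E(Z_1)$. The same argument applies to every subsegment.
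\end{proof}

\subsection{Concentration in codimension two}
For $\omega=\xi\wedge\zeta$ and $\det Y>0$, let
\[
P(\omega,Y)=2\det Y\;|\xi\wedge\zeta|\;\big|Y^{-\top}\xi\wedge Y^{-\top}\zeta\big| .
\]
For $\omega\neq0$, this is $2|\omega|^2$ times the factor by which $Y$ multiplies $(n-2)$-dimensional volume on $\{\xi,\zeta\}^\perp$.

\begin{lemma}\label{lem:conc}
If $(R,Y)\in\mathcal U$ and $\omega$ is decomposable, then
\[
\E(R+\omega^2,Y)\leq\E(R,Y)+P(\omega,Y).
\]
\end{lemma}

\begin{proof}
Write $\omega=|\omega|\,\xi\wedge\zeta$ with $\xi,\zeta$ orthonormal, and fix $\lambda\in(1,\Lambda)$. Let $Y_1$ agree with $Y$ on $\xi^\perp$ and send $\xi$ to the vector of length $\lambda$ orthogonal to $Y(\xi^\perp)$ for which $\det Y_1>0$. Obtain $Y_2$ from $Y_1$ in the same way, using $\zeta$ in place of $\xi$. Then $Y_1,Y_2\in\mathcal Y$ and $2|\omega|^2\det Y_2=\lambda^2P(\omega,Y)$.

For small $\theta>0$, the matrices $Y'=\frac{Y-\theta Y_1}{1-\theta}$ and $Y_1'=\frac{Y_1-\theta Y_2}{1-\theta}$ lie in $\mathcal Y$. Lemma~\ref{lem:convex} applies to both of the combinations
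\begin{align*}
(R+\omega^2,Y)&=(1-\theta)\,(R,Y')+\theta\,(R+\theta^{-1}\omega^2,Y_1),\\
(R+\theta^{-1}\omega^2,Y_1)&=(1-\theta)\,(R,Y_1')+\theta\,(R+\theta^{-2}\omega^2,Y_2).
\end{align*}
Since $0\leq\E\leq F$, we get
\[
\E(R+\omega^2,Y)\leq\E(R,Y')+\theta F(R,Y_1')+\big(\theta^2\scal_R+2|\omega|^2\big)\det Y_2 .
\]
Let $\theta\to0$, using upper semicontinuity, and then let $\lambda\to1$.
\end{proof}

Call $(R,Y)$ \emph{diagonal} if $R=\sum_{i<j}k_{ij}\,p_{ij}^2$ and $Y=\diag(y_1,\dots,y_n)$, with all $k_{ij}\in(0,\infty)$ and $y_i\in(1,\Lambda)$. For such pairs, the borderline value mentioned in the Introduction is
\[
\E_0(R,Y)=2\sum_{i<j}k_{ij}\prod_{l\neq i,j}y_l .
\]

\begin{lemma}\label{lem:dich}
If $\E<\E_0$ at one diagonal pair, then $\E<\E_0$ at all diagonal pairs.
\end{lemma}

\begin{proof}
Write $R=c|p|^2+\sum_{i<j}(k_{ij}-c)p_{ij}^2$, apply Lemma~\ref{lem:conc} repeatedly, and let $c\searrow0$. This gives $\E\leq\E_0$. By Lemma~\ref{lem:convex}, $\E$ is convex in each of the variables $k_{ij},y_i$ separately, while $\E_0$ is affine in each. A nonpositive convex function on an open interval that vanishes somewhere vanishes identically. Changing one variable at a time, we see that if $\E-\E_0$ vanishes at one diagonal pair, it vanishes at all of them.
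\end{proof}

\section{Positively curved metrics that are not extremal}\label{sec:non}

\subsection{Rotating two discs}
Identify $\R^2$ with $\C$, and let $z_+=0$, $z_-=\frac12$ and $r=\frac1{20}$. Let $D_\pm$ be the open disc of radius $r$ about $z_\pm$ in $T^2=\R^2/\Z^2$.

\begin{lemma}\label{lem:planar}
There are $\vartheta>0$ and maps $\varphi_t\colon\R^2\to\R^2$, for $0<t\leq1$, such that:
\begin{enumerate}
\item[(i)] $\varphi_t(z)-(1+t)z$ is $\Z^2$-periodic, and $\dd\varphi_t=I+O(t)$ uniformly;
\item[(ii)] on $D_\pm$, the differential $\dd\varphi_t$ is the rotation by the angle $\pm\vartheta t$;
\item[(iii)] every convex combination of $\dd\varphi_t(z)$ and $(1+t)I$ has positive determinant and singular values at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\kappa,\theta\colon[0,\infty)\to[0,1]$ as follows. The function $\kappa$ is nondecreasing, equal to $0$ on $[0,r]$ and to $1$ on $[2r,\infty)$. The function $\theta$ equals a small constant $\vartheta>0$ on $[0,2r]$, vanishes on $[3r,\infty)$, and has $|\rho\,\theta'(\rho)|\leq1$. For $z_0\in z_\pm+\Z^2$ and $\rho=|z-z_0|\leq3r$, put
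\[
\varphi_t(z)=(1+t)z_0+\big(1+t\kappa(\rho)\big)\,e^{\pm it\theta(\rho)}(z-z_0).
\]
Outside these disjoint discs, put $\varphi_t(z)=(1+t)z$. Then (i) and (ii) hold.

Let $U$ be the rotation by $\pm t\theta(\rho)$. In the orthonormal polar frame,
\[
U^{-1}\dd\varphi_t=\begin{pmatrix}1+t(\rho\kappa)'&0\\ \pm t(1+t\kappa)\rho\,\theta'&1+t\kappa\end{pmatrix}.
\]
The symmetric part of this matrix is $\succeq I$. This is clear for $\rho\leq2r$, and for $\rho\geq2r$ it follows from $(1+t)(1-\frac t2)\geq1$. The symmetric part of $(1+t)U^{-1}$ is also $\succeq I$, since $(1+t)\cos t\geq1$. This property passes to convex combinations, and it implies (iii).
\end{proof}

\subsection{The strict inequality}

\begin{proposition}\label{prop:key}
We have $\E<\E_0$ at every diagonal pair.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dich}, it suffices to find one such pair. Write $z=(x_1,x_2)$. In this proof the indices $j,k$ range over $\{1,2\}$.

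\smallskip\noindent\emph{Step 1: the data.}
Fix $\mu\in(1,\Lambda)$. Fix $b>0$ so small that $\mu\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ has singular values in $(1,\Lambda)$ for $|s|\leq b$. Fix $w\in C_c^\infty(D_+\cup D_-)$ with $\int_{D_\pm}w=\pm w_0$, where $w_0>0$. Since $w$ has mean zero, there are $A_1,A_2\in C^\infty(T^2)$ with $\partial_1A_2-\partial_2A_1=w$. Put
\[
S_{jk}=\tfrac12(\partial_jA_k+\partial_kA_j).
\]
After scaling $w$ and $A$, we may assume $\|S\|\leq1$. Fix $\beta\in C_c^\infty(D_+\cup D_-)$ with $\beta\geq0$ and $\beta=1$ on $\operatorname{supp}w$. Let $\bar\beta$ be its mean, and solve $(\partial_1^2+\partial_2^2)u=\beta-\bar\beta$ on $T^2$.

There are three positive parameters, chosen in this order: $m$ small, $\delta$ small, and $K$ large. The constants in $O(\cdot)$ are independent of all three. Put
\[
t=m^2,\qquad a(x_4)=\delta^{-1}\sin(\delta x_4),
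\]
so that $|a'|\leq1$, $|a''|\leq\delta$ and $\avg\,(a')^2=\frac12$. Define
\begin{align*}
\bar R&=K\bar\beta\,p_{12}^2+\sum_j\big(p_{j4}^2+m^2p_{j3}^2\big)+m^4|p|^2,\\
\bar Y&=\diag(1+t,1+t,\mu,\dots,\mu).
\end{align*}
Let $h$ be the symmetric tensor whose only nonzero entries are
\[
h_{11}=h_{22}=-2Ku(z),\qquad h_{j3}=h_{3j}=2m\,a(x_4)A_j(z),
\]
and let $X=\big(\varphi_t(z)-(1+t)z,\ -\mu b\,a(x_4),\ 0,\dots,0\big)$. Both are periodic. Set
\[
R=\bar R+\mathcal Lh,\qquad Y=\bar Y+\dd X=\dd\varphi_t\oplus\mu\begin{pmatrix}1&-ba'\\0&1\end{pmatrix}\oplus\mu I_{n-4}.
\]

\smallskip\noindent\emph{Step 2: splitting the curvature.}
By \eqref{eq:lin}, $\mathcal Lh$ is the Bianchi part of
\begin{multline*}
K(\beta-\bar\beta)p_{12}^2+2m\Big(-a\sum_k\partial_kw\;p_{12}p_{k3}+a'w\,p_{12}p_{34}\\
+a'\sum_{j,k}\partial_kA_j\,p_{j4}p_{k3}-a''\sum_jA_j\,p_{j4}p_{34}\Big).
\end{multline*}
We have
\[
\sum_{j,k}\partial_kA_j\,p_{j4}p_{k3}=\sum_{j,k}S_{jk}\,p_{j4}p_{k3}+\tfrac w2\,(p_{13}p_{24}-p_{14}p_{23}),
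\]
and $p_{13}p_{24}-p_{14}p_{23}$ equals $p_{12}p_{34}$ modulo a $4$-form. Therefore $R=[q]+R_1$, where
\begin{align*}
q&=K\beta\,p_{12}^2+p_{12}\,\ell-2ma''\sum_jA_j\,p_{j4}p_{34}+m^4|p|^2,\\
\ell&=3ma'w\,p_{34}-2ma\sum_k\partial_kw\;p_{k3},\\
R_1&=\sum_j\big(p_{j4}^2+m^2p_{j3}^2\big)+2ma'\sum_{j,k}S_{jk}\,p_{j4}p_{k3}.
\end{align*}
At a given point, let $\xi_1,\xi_2\in\R^2$ be orthonormal eigenvectors of $S$, with eigenvalues $s_1,s_2\in[-1,1]$, and let $\zeta_\pm=e_4\pm me_3$. Expanding the squares shows that
\[
R_1=\sum_{j,\pm}\omega_{j\pm}^2,\qquad\text{where }\ \omega_{j\pm}=\sqrt{\tfrac12(1\pm a's_j)}\;\xi_j\wedge\zeta_\pm .
\]

Given $m$, choose $\delta$ so that the third term of $q$ has absolute value at most $\frac13m^4|p|^2$. Outside $\operatorname{supp}w$ we have $\ell=0$. There $q\succ0$, and $\Omega_q=0$ because no monomial of $q$ has four distinct indices. On $\operatorname{supp}w$ we have $\beta=1$, so
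\[
q\geq\tfrac23m^4|p|^2-\tfrac{1}{4K}\,\ell^2\qquad\text{and}\qquad\scal_{[q]}\geq2K,
\]
while $\ell$ and $\Omega_q$ are bounded and independent of $K$. So we can choose $K$ such that $[q]\in\mathcal S$ everywhere. Then $R\in\mathcal S$ everywhere as well.

\smallskip\noindent\emph{Step 3: reduction to an average.}
Let $m$ be small and let $\lambda>1$ be close to $1$. By Lemma~\ref{lem:planar} and the choice of $b$, the segments from the diagonal pair $(\bar R,\lambda\bar Y)$ to the points $(R(x),\lambda Y(x))$ lie in $\mathcal U$. Lemma~\ref{lem:avg}, applied to $(h,\lambda X)$, and Lemma~\ref{lem:conc} give
\[
\E(\bar R,\lambda\bar Y)\leq\lambda^n\avg\Phi,\qquad\text{where }\ \Phi=\scal_{[q]}\det Y+\sum_{j,\pm}P(\omega_{j\pm},Y)
\]
and the eigenvectors are chosen measurably. Since $\E_0(\bar R,\lambda\bar Y)=\lambda^{n-2}\E_0(\bar R,\bar Y)$, and $\lambda$ may be chosen last, it is enough to prove that $\avg\Phi$ is less than
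\begin{equation}\label{eq:E0}
\E_0(\bar R,\bar Y)=2K\bar\beta\mu^{n-2}+4\mu^{n-3}(1+m^2)(1+t)+O(m^4).
\end{equation}

\smallskip\noindent\emph{Step 4: computing the average.}
We have $\scal_{[q]}=2K\beta+n(n-1)m^4$ and $\det Y=\mu^{n-2}\det\dd\varphi_t$. On the support of $\beta$, the matrix $\dd\varphi_t$ is a rotation. Hence
\begin{equation}\label{eq:first}
\avg\big(\scal_{[q]}\det Y\big)=2K\bar\beta\mu^{n-2}+O(m^4).
\end{equation}

Let $C=\cof\dd\varphi_t=(\det\dd\varphi_t)\,\dd\varphi_t^{-\top}$. As $C=I+O(m^2)$, we have $|C\xi_j|=\langle C\xi_j,\xi_j\rangle+O(m^4)$. Next, $\mu Y^{-\top}\zeta_\pm=(1\pm mba')e_4\pm me_3$, so Lagrange's identity gives
\[
\mu\,|\zeta_\pm|\,|Y^{-\top}\zeta_\pm|=\sqrt{(1+m^2\pm mba')^2+(m^2ba')^2}=1+m^2\pm mba'+O(m^4).
\]
Since $Y^{-\top}\xi_j$ and $Y^{-\top}\zeta_\pm$ are orthogonal, it follows that
\begin{equation}\label{eq:second}
\begin{aligned}
\sum_{j,\pm}P(\omega_{j\pm},Y)&=\mu^{n-3}\sum_{j,\pm}(1\pm a's_j)(1+m^2\pm mba')\langle C\xi_j,\xi_j\rangle+O(m^4)\\
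&=2\mu^{n-3}\Big((1+m^2)\tr C+mb\,(a')^2\tr(SC)\Big)+O(m^4).
\end{aligned}
\end{equation}
The mean of $\tr C=\tr\dd\varphi_t$ is $2(1+t)$. The rows of $C$ are divergence-free, so
\[
0=\int_{T^2}\sum_{j,k}\partial_kA_j\,C_{jk}=\int_{T^2}\tr(SC)+\int_{T^2}\tfrac w2\,(C_{21}-C_{12}).
\]
On $D_\pm$ we have $C_{21}-C_{12}=\pm2\sin(\vartheta t)$. Thus $\int_{T^2}\tr(SC)=-2w_0\sin(\vartheta t)$. Finally, $a'$ depends only on $x_4$, while $S$ and $C$ depend only on $z$. Combining \eqref{eq:E0}, \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
\avg\Phi-\E_0(\bar R,\bar Y)=-2\mu^{n-3}\,b\,w_0\,m\sin(\vartheta m^2)+O(m^4).
\]
The error is uniform in $\delta$ and $K$, so this is negative for small $m$.
\end{proof}

\subsection{Passing to closed manifolds}
Theorem~\ref{thmC} is the case of the round sphere in the following result.

\begin{theorem}\label{thm:general}
Let $(M^n,\g)$, $n\geq4$, be a closed manifold with positive cosectional curvature, and let $\varepsilon>0$. There are metrics $\g_0,\g_1$ on $M$ with
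\[
\|\g_0-\g\|_{C^1}<\varepsilon,\qquad\g_0\prec\g_1\prec(1+\varepsilon)\g_0,\qquad\scal(\g_1)>\scal(\g_0),
\]
such that $R_{\g_0}+\Omega\succ0$ for a $4$-form $\Omega$ with $\|\Omega\|<\varepsilon\,\scal(\g_0)$. In particular, $\sec(\g_0)>0$.
\end{theorem}

\begin{proof}
Fix $\mu\in(1,\Lambda)$ and put $\hat\g=\mu^2\g$.

\smallskip\noindent\emph{Step 1: local models.}
Take normal coordinates at a point $o\in M$. The curvature operator at $o$ has the form $R_o=c|p|^2+\sum\omega_\alpha^2$, with $c>0$ and $\omega_\alpha$ decomposable. By Lemma~\ref{lem:conc} and Proposition~\ref{prop:key},
\[
\E(R_o,\mu I)<\E_0(c|p|^2,\mu I)+2\mu^{n-2}\sum|\omega_\alpha|^2=\mu^{n-2}\scal_{R_o}.
\]
Choose a test pair $(h,X)$ at $(R_o,\mu I)$ with energy below $\mu^{n-2}\scal_{R_o}$, and extend it $\Z^n$-periodically. The map $y\mapsto y+\mu^{-1}X(y)$ restricts to a diffeomorphism of $Q$. Indeed, extended by the identity outside $Q$, it is a proper local diffeomorphism of $\R^n$.

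For $x$ in the chart and $y\in\R^n$, let $\varsigma(x,y)$ be the scalar curvature of the tensor $R_\g(x)+\mathcal Lh(y)$ with respect to $\g(x)$. Put
\[
s_\infty(x)=\int_Q\varsigma(x,y)\det\big(I+\mu^{-1}\dd X(y)\big)\,\dd y .
\]
Then $s_\infty(o)$ is $\mu^{-n}$ times the energy, so $s_\infty(o)<\scal(\hat\g)(o)$. By continuity, on a small closed ball about $o$ the following hold for all $y$:
\begin{enumerate}
\item[(a)] $s_\infty(x)<\scal(\hat\g)(x)$;
\item[(b)] $R_\g(x)+\mathcal Lh(y)$, written in a $\g(x)$-orthonormal basis, lies in $\mathcal S$;
\item[(c)] $\g(x)\prec(\mu I+\dd X(y))^\top\g(x)\,(\mu I+\dd X(y))\prec\Lambda^2\g(x)$.
\end{enumerate}
Cover $M$ by the interiors of finitely many such balls, and remove from each the closed balls that precede it. This gives disjoint open sets $V_i$ whose union has full measure. Each carries its own chart, pair $(h,X)$ and smooth function $s_\infty$. By compactness, (a)--(c) hold with a uniform margin. In particular, there is $c_0>0$ with
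\begin{equation}\label{eq:margin}
\max\{s_\infty,0\}\leq\scal(\hat\g)-c_0\quad\text{on }\textstyle\bigcup_iV_i .
\end{equation}

\smallskip\noindent\emph{Step 2: oscillation.}
For a large integer $k$, consider the closed cubes of the grid $k^{-1}\Z^n$ that are contained in $V_i$, in the chart of $V_i$. On these cubes put
\[
\g^{(k)}(x)=\g(x)+k^{-2}h(kx),\qquad\psi_k(x)=x+(\mu k)^{-1}X(kx).
\]
Elsewhere put $\g^{(k)}=\g$ and $\psi_k=\mathrm{id}$. Then $\g^{(k)}$ is a smooth metric, $\g^{(k)}\to\g$ in $C^1$, and $\psi_k$ is a diffeomorphism of $M$ that tends uniformly to the identity. On the cubes, the curvature tensor of $\g^{(k)}$ is $R_\g(x)+(\mathcal Lh)(kx)+O(1/k)$, and $\mu\,\dd\psi_k(x)=\mu I+(\dd X)(kx)$. By (b) and (c), for large $k$ the curvature operator of $\g^{(k)}$ lies in $\mathcal S$ at every point, and
\begin{equation}\label{eq:bilip}
(1+c_1)\,\g^{(k)}\preceq\psi_k^*\hat\g\preceq(\Lambda^2-c_1)\,\g^{(k)}
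\end{equation}
on $M$, with $c_1>0$ independent of $k$.

The functions $s_k=\scal(\g^{(k)})\circ\psi_k^{-1}$ are uniformly bounded. The cubes exhaust each $V_i$ in measure as $k\to\infty$. So, for continuous $\phi$, a change of variables gives
\begin{align*}
\int_M\phi\,s_k\,\dd\mathrm{vol}_\g&=\sum_i\int_{V_i}\phi(x)\,\varsigma(x,kx)\det\big(I+\mu^{-1}(\dd X)(kx)\big)\,\dd\mathrm{vol}_\g+o(1)\\
&=\int_M\phi\,s_\infty\,\dd\mathrm{vol}_\g+o(1).
\end{align*}
Hence $s_k\to s_\infty$ in the weak-$*$ topology of $L^\infty$.

\smallskip\noindent\emph{Step 3: conformal correction.}
Choose $\eta_k\in C_c^\infty(\bigcup_iV_i,[0,1])$ with $\eta_k\to1$ almost everywhere. The functions $f_k=s_k-\eta_ks_\infty$ are smooth, uniformly bounded, and tend weakly to $0$. By \eqref{eq:margin},
\begin{equation}\label{eq:sk}
s_k\leq\scal(\hat\g)+f_k-c_0 .
\end{equation}
Let $\bar f_k\to0$ be the mean of $f_k$. Let $u_k$ be the solution with mean zero of
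\[
-2(n-1)\Delta_{\hat\g}u_k=f_k-\bar f_k,\qquad\text{where }\Delta=\operatorname{div}\nabla .
\]
The $u_k$ are smooth and bounded in $W^{2,n+1}$, hence precompact in $C^1$. Every limit is harmonic with mean zero, so $u_k\to0$ in $C^1$. Therefore, uniformly on $M$,
\begin{align*}
\scal(e^{2u_k}\hat\g)&=e^{-2u_k}\big(\scal(\hat\g)-2(n-1)\Delta_{\hat\g}u_k-(n-1)(n-2)|\dd u_k|_{\hat\g}^2\big)\\
&=\scal(\hat\g)+f_k+o(1).
\end{align*}
By \eqref{eq:sk}, this exceeds $s_k$ for large $k$.

Fix such a large $k$, and put $\g_0=\g^{(k)}$ and $\g_1=\psi_k^*(e^{2u_k}\hat\g)$. Then $\scal(\g_1)>s_k\circ\psi_k=\scal(\g_0)$, and \eqref{eq:bilip} gives $\g_0\prec\g_1\prec(1+\varepsilon)\g_0$. The form $\Omega$ exists at each point by the definition of $\mathcal S$. The conditions on it are open and convex, so a partition of unity makes it smooth.
\end{proof}

\end{document}
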